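\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.4in, centering]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}

\title{Intervals of triangle areas in planar sets of dimension below $3/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper concerns the Mattila--Sj\"olin problem for areas of triangles. For a compact set $E\subset\R^2$, let
$$\A(E)=\left\{\tfrac12|\det(y-x,z-x)| : x,y,z\in E\right\}.$$

We prove that $\A(E)$ contains an interval whenever the Hausdorff dimension of $E$ exceeds $\frac{11}{8}$. The best previous threshold was $\frac32$. We also show that $\frac32$ is the exact threshold when one vertex is fixed at the origin. The proof adapts the sum set approach of Borges, Iosevich and Ou to the product of a base and a height. The natural guess for the sharp threshold for $\A(E)$ is $1$, and we do not reach it.

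Over a finite field of odd order $q$, we show that $8q^{4/3}$ points in the plane determine every area.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $E\subset\R^2$ be compact, and write $\dim$ for Hausdorff dimension. The objects of this paper are the area set
\begin{equation}
\A(E)=\left\{\tfrac12|\det(y-x,z-x)| : x,y,z\in E\right\}
\end{equation}
and its version with a fixed vertex,
\begin{equation}
\A_0(E)=\left\{\tfrac12|\det(y,z)| : y,z\in E\right\}.
\end{equation}
For $e\in S^1$, we denote by $\A^e(E)\subset\A(E)$ the set of areas of those triangles that have a side parallel to $e$.

Two questions guide our work.
\begin{enumerate}
\item Which lower bound on $\dim E$ forces $\A(E)$ to contain an interval? In particular, can one go below $\frac32$?
\item Which lower bound on $\dim E$ forces $\A_0(E)$ to contain an interval?
\end{enumerate}

The model for such questions is the theorem of Mattila and Sj\"olin \cite{MS}, by which the distance set of a compact set in $\R^d$ has nonempty interior above dimension $\frac{d+1}{2}$. In the plane this exponent is $\frac32$.

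For areas, the weaker question of positive Lebesgue measure is fully understood. Erdo\u{g}an, Hart and Iosevich \cite{EHI} obtained the threshold $\frac32$, and Grafakos, Greenleaf, Iosevich and Palsson \cite{GGIP} lowered it to $\frac54$. Shmerkin and Yavicoli \cite{SY} then reached the threshold $1$, which is sharp because a line segment determines only the area $0$.

Much less is known about intervals. Greenleaf, Iosevich and Taylor proved that $\A(E)$ has nonempty interior if $\dim E>\frac53$ \cite{GIT22}, and later if $\dim E>\frac32$ \cite{GIT24}. The latter is the best planar bound that we know of. See \cite{BFIOP} for a recent account, and \cite{BFIOP,PP} for pinned and higher dimensional results. The bound $\dim E>\frac32$ also suffices for $\A_0(E)$, by the $L^2$ Sobolev estimate for generalized Radon transforms; see \cite{EIT,GIT21}.

\subsection*{Main results and methods}

Our first theorem shows that $\frac32$ is not the threshold in question (1).

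\begin{thm}\label{thm:main}
Let $E\subset\R^2$ be a compact set with $\dim E>\frac{11}{8}$. Then $\A(E)$ contains an interval. In fact, $\A^e(E)$ contains an interval for almost every $e\in S^1$.
\end{thm}

The second theorem, together with the upper bound just quoted, shows that the answer to question (2) is exactly $\frac32$. So the gain in Theorem \ref{thm:main} cannot be obtained by fixing a vertex in advance.

\begin{thm}\label{thm:origin}
There is a compact set $E\subset[1,2]^2$ with $\dim E\geq\frac32$ such that $\A_0(E)$ contains no positive rational number.
\end{thm}

Question (1) is not completely settled here. The sharp threshold lies in $[1,\frac{11}{8}]$, and we do not determine it.

Our starting point is the sum set approach of Borges, Iosevich and Ou \cite{BIO}. They write a pinned configuration set as the sum of two pinned distance sets with a common pin. Both summands have positive measure, so the Steinhaus theorem produces an interval. We use a multiplicative form of this idea, in which the common pin is a line. Suppose that the vertical line $\{x_1=u\}$ contains two points $(u,a),(u,b)\in E$ with $a>b$, and let $\pi(x)=x_1$. This base belongs to a triangle of area $t/2$ as soon as
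\begin{equation}\label{eq:hit}
u+\frac{t}{a-b}\in\pi(E).
\end{equation}
The splitting of an area into a base and a projected height is also the mechanism of \cite{SY}.

The Steinhaus theorem itself is not available. If $\dim E=1+\sigma$, the heights form a set of positive measure, but the base lengths on one line are only guaranteed to have dimension $\sigma$. We replace it in two steps.

First, Section \ref{sec:sumset} shows that the points missing from $\pi(E)$, in the region that matters, are covered by a set of dimension about $1-\sigma$. This gives a black box theorem which converts a lower bound for the size of the left side of \eqref{eq:hit} into an interval of areas. One line contributes dimension $\sigma$, which would require $\sigma>\frac12$ and only recover the exponent $\frac32$.

Second, Section \ref{sec:furstenberg} shows that all the lines together contribute dimension at least $\sigma+\frac14$, uniformly in $t$. The difficulty is that the admissible $a$ and $b$ depend on $u$ in an arbitrary way. We double one endpoint of the base, in the spirit of Elekes's sum-product argument \cite{El}, and arrive at a Furstenberg set of hyperbolas. Comparing $\sigma+\frac14$ with $1-\sigma$ gives $\sigma>\frac38$.

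Theorem \ref{thm:origin} is proved in Section \ref{sec:origin}. It is built on the grid example for point-line incidences, which Iosevich and Senger \cite{IS} used to show that the associated incidence estimate for dot products fails below $\frac{d+1}{2}$. We shift the grid so that it avoids a given value, and we iterate as in M\'ath\'e \cite{Mathe}.

We begin with a reduction that selects the bases. Let $0<\sigma<1$ and $L\geq2$. A \emph{$(\sigma,L)$-family of bases} consists of a Borel set $U\subset[-L,L]$ with $|U|\geq1/L$, and Borel families $(\alpha_u)_{u\in U}$, $(\beta_u)_{u\in U}$ of probability measures on $[-L,L]$, such that
\begin{equation}\label{eq:family}
\alpha_u(I),\ \beta_u(I)\leq L|I|^\sigma\ \text{ for all intervals }I,
\qquad \inf\supp\alpha_u-\sup\supp\beta_u\geq1/L .
\end{equation}
Choose $u$ uniformly from $U$, and then choose $a\sim\alpha_u$ and $b\sim\beta_u$ independently. For $t>0$, we let $\kappa_t$ be the distribution of $u+\frac{t}{a-b}$.

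\begin{lem}\label{lem:bases}
Let $0<\sigma<1$, and let $E\subset\R^2$ be compact with $\dim E>1+\sigma$. For almost every $e\in S^1$ the following holds after a rotation that makes $e$ vertical. There are a probability density $f\in H^{\sigma/2}(\R)$ supported in $\pi(E)$, a set $U'$ of positive measure on which $f>0$, and a $(\sigma,L)$-family of bases, such that
$$(u,a)\in E,\qquad (u,b)\in E,\qquad 1/L\leq(p-u)(a-b)\leq L$$
whenever $u\in U$, $a\in\supp\alpha_u$, $b\in\supp\beta_u$ and $p\in U'$.
\end{lem}

\begin{proof}
Take a probability measure $\mu$ on $E$ with finite energy $I_{1+\sigma}(\mu)$. In polar coordinates this energy is a constant multiple of $\int_{S^1}\int_\R|\widehat\mu(r\theta)|^2|r|^\sigma\,dr\,d\theta$. Hence, for almost every $e$, the projection $\pi_*\mu$ has a density $f\in H^{\sigma/2}$. Disintegrate $\mu=\int(\delta_u\times\mu_u)f(u)\,du$. By the slicing inequality \cite[Theorem 10.7]{Ma}, for almost every $e$ we also have $I_\sigma(\mu_u)<\infty$ for $f\,du$-almost every $u$.

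For such $u$, the measure $\mu_u$ has no atoms, and $V_u(a)=\int|a-b|^{-\sigma}d\mu_u(b)$ is finite $\mu_u$-almost everywhere. So there are an integer $K$ and disjoint closed intervals $J_1,J_2$ with rational endpoints, with $J_1$ to the right of $J_2$, such that
$$\mu_u(J_i\cap\{V_u\leq K\})\geq1/K,\qquad i=1,2.$$
There are countably many choices of $(K,J_1,J_2)$. Thus one choice works for all $u$ in a Borel set $U_0\subset\{f>0\}$ of positive measure. Discarding a null set, we may assume that $\{u\}\times\supp\mu_u\subset E$ for all $u\in U_0$.

Let $\alpha_u$ and $\beta_u$ be the normalized restrictions of $\mu_u$ to the two sets above. An interval $I$ that meets $\{V_u\leq K\}$ has $\mu_u(I)\leq K|I|^\sigma$, so $\alpha_u(I),\beta_u(I)\leq K^2|I|^\sigma$ for every $I$. Finally, choose Borel sets $U,U'\subset U_0$ of positive measure with $\sup U<\inf U'$, and take $L$ large.
\end{proof}

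\subsection*{Further extensions}

The black box of Section \ref{sec:sumset} does not depend on how its hypothesis is verified, so any improvement of the exponent $\sigma+\frac14$ lowers the threshold. An exponent greater than $1-\sigma$ for all small $\sigma>0$ would give the threshold $1$.

The method also applies in planes over finite fields, where it is elementary. In Section \ref{sec:ff} we show that $8q^{4/3}$ points determine all areas when $q$ is odd, and that $8q^{7/5}$ points do so for every $q$.

\section{The sum set approach for bases and heights}\label{sec:sumset}

This section reduces Theorem \ref{thm:main} to a statement about one scale. Throughout, $\delta$ denotes a negative power of $2$.

\begin{thm}\label{thm:blackbox}
Let $0<\sigma<1$ and $\gamma>1-\sigma$. Assume that for every $L\geq 2$ there are $\eps,\delta_0>0$ such that
\begin{equation}\label{eq:expansion}
\kappa_t(B)\leq\delta^\eps
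\end{equation}
for every $(\sigma,L)$-family of bases, every $t\in[1/L,L]$, every $\delta\leq\delta_0$, and every union $B$ of at most $\delta^{-\gamma}$ intervals of length $\delta$.

Then, for every compact $E\subset\R^2$ with $\dim E>1+\sigma$, the set $\A^e(E)$ contains an interval for almost every $e\in S^1$.
\end{thm}

\begin{proof}
Fix $e$, $f$, $U'$ and the family of bases given by Lemma \ref{lem:bases}. Let $f_j$ be the function obtained by averaging $f$ over each half-open dyadic interval of length $2^{-j}$. By Jensen's inequality and Plancherel's theorem,
$$\|f_{j+1}-f_j\|_2^2\leq\|f-f_j\|_2^2\lesssim\sup_{|h|\leq2^{-j}}\|f(\cdot+h)-f\|_2^2\lesssim2^{-\sigma j}.$$
Choose $\eps_1>0$ with $1-\sigma+2\eps_1<\gamma$, and set
$$B_j=\{p:|f_{j+1}(p)-f_j(p)|>2^{-\eps_1j}\}.$$
By Chebyshev's inequality, $B_j$ is a union of $O(2^{(1-\sigma+2\eps_1)j})$ dyadic intervals of length $2^{-j-1}$. So \eqref{eq:expansion} gives $\kappa_t(B_j)\leq2^{-\eps j}$ for all large $j$, uniformly in $t\in[1/L,L]$.

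Choose $\eta,m>0$ with $|\{p\in U':f(p)>2\eta\}|\geq2m$. Since $f_j\to f$ in measure, we can fix $j_0$ so large that the interior $G$ of $\{f_{j_0}\geq\eta\}$ satisfies $|G\cap U'|\geq m$, and also
\begin{equation}\label{eq:tails}
\sum_{j\geq j_0}2^{-\eps_1j}<\eta,\qquad
\sum_{j\geq j_0}\kappa_t(B_j)<\frac{m}{2L^2}\quad\text{for all }t\in[1/L,L].
\end{equation}

We claim that
\begin{equation}\label{eq:cover}
G\setminus\bigcup_{j\geq j_0}B_j\subset\pi(E).
\end{equation}
Indeed, if $p$ belongs to the left side, then $f_j(p)>0$ for all $j\geq j_0$, by the first inequality in \eqref{eq:tails}. Hence $p\in\supp f\subset\pi(E)$.

Next we find an interval of values of $t$ for which $\kappa_t$ charges $G$. Fix $u,a,b$ and substitute $p=u+\frac{t}{a-b}$. By Lemma \ref{lem:bases}, $p$ covers $U'$ as $t$ runs through $[1/L,L]$, and $dt=(a-b)\,dp\geq dp/L$. Averaging in $u,a,b$ gives
$$\int_{1/L}^L\kappa_t(G)\,dt\geq\frac{|G\cap U'|}{L}\geq\frac mL .$$
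So $\kappa_{t_0}(G)\geq m/L^2$ for some $t_0\in[1/L,L]$. Because $G$ is open, Fatou's lemma shows that $t\mapsto\kappa_t(G)$ is lower semicontinuous. Hence $\kappa_t(G)>m/(2L^2)$ for all $t$ in a nondegenerate interval $T\subset[1/L,L]$.

For $t\in T$, \eqref{eq:tails} and \eqref{eq:cover} now give $\kappa_t(\pi(E))>0$. Thus there are $(u,a),(u,b)\in E$ satisfying \eqref{eq:hit}. Any point of $E$ whose first coordinate is $u+\frac{t}{a-b}$ completes them to a triangle of area $t/2$. Therefore $\frac12T\subset\A^e(E)$.
\end{proof}

\begin{rem}
The uniformity in $t$ in \eqref{eq:expansion} is what produces an interval. It allows $j_0$ to be fixed before $t_0$ is chosen.
\end{rem}

\section{The Furstenberg set method}\label{sec:furstenberg}

We now verify the hypothesis of Theorem \ref{thm:blackbox}.

\begin{prop}\label{prop:expansion}
Let $0<\sigma\leq\frac12$ and $0<\gamma<\sigma+\frac14$. Then for every $L\geq2$ there are $\eps,\delta_0>0$ for which \eqref{eq:expansion} holds.
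\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}, assuming Proposition \ref{prop:expansion}]
Choose $\sigma\in(\frac38,\frac12]$ with $1+\sigma<\dim E$. Then $1-\sigma<\sigma+\frac14$, so we may pick $\gamma$ strictly between these two numbers and apply Theorem \ref{thm:blackbox}.
\end{proof}

A nonempty finite $\delta$-separated set $P\subset\R^n$ is called a \emph{$(\delta,s,C)$-set} if
$$\#(P\cap B(x,r))\leq Cr^s\,\#P\qquad\text{for all }x\in\R^n,\ r\geq\delta.$$
We use the discrete Frostman lemma \cite[Proposition A.1]{FO}: a bounded set with Hausdorff content $\mathcal H^s_\infty\geq c>0$ contains a $(\delta,s,O(1/c))$-set.

Our main tool is the Furstenberg set theorem of Orponen--Shmerkin \cite{OS} and Ren--Wang \cite{RW}, as extended to transversal families of graphs by Orponen, Py\"or\"al\"a and Yi \cite{OPY}. We state the discretized theorem of \cite{OPY} for parametrized families. An affine change of coordinates reduces this form to their normalization. We write $2J$ for the interval with the same center as $J$ and twice its length.

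\begin{thm}[\cite{OPY}]\label{thm:OPY}
Let $0<\sigma\leq1$, $0<\tau\leq2$ and $M,\ell,\eta>0$. There are $\eps_0,\delta_1>0$, depending only on these parameters, such that the following holds for $\delta\leq\delta_1$. Let $J$ be a closed interval of length $\ell$, let $Q\subset[-M,M]^2$, and let $g_\lambda\in C^2(2J)$, $\lambda\in Q$, satisfy
\begin{equation}\label{eq:upper}
\|g_\lambda\|_{C^2}\leq M,\qquad\|g_\lambda-g_{\tilde\lambda}\|_{C^2}\leq M|\lambda-\tilde\lambda|,
\end{equation}
\begin{equation}\label{eq:transversal}
|g_\lambda(p)-g_{\tilde\lambda}(p)|+|g'_\lambda(p)-g'_{\tilde\lambda}(p)|\geq M^{-1}|\lambda-\tilde\lambda|\quad\text{for all }p\in2J.
\end{equation}
Let $\Lambda\subset Q$ be a $(\delta,\tau,\delta^{-\eps_0})$-set, and for each $\lambda\in\Lambda$ let $P_\lambda\subset J$ be a $(\delta,\sigma,\delta^{-\eps_0})$-set. Then $\{(p,g_\lambda(p)):\lambda\in\Lambda,\ p\in P_\lambda\}$ meets at least
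$$\delta^{\,\eta-\min\{\sigma+\tau,\ (3\sigma+\tau)/2,\ \sigma+1\}}$$
dyadic squares of side $\delta$.
\end{thm}

The curves that arise in our problem are the following.

\begin{lem}\label{lem:curves}
Let $L\geq 2$ and $0<\rho\leq2L^2$. Let $I\subset[-2L,2L]$ and $J$ be closed intervals such that $\frac1{4L^2}\leq p-u\leq2L^2$ for all $u\in I$ and $p\in2J$. Then the functions
$$g_{u,w}(p)=\frac{w(p-u)^2}{1+\rho w(p-u)},\qquad(u,w)\in I\times[1,2],$$
satisfy \eqref{eq:upper} and \eqref{eq:transversal}, with $M$ depending only on $L$.
\end{lem}

\begin{proof}
The bounds \eqref{eq:upper} are clear, since the denominator is at least $1$. For \eqref{eq:transversal}, fix $p$ and write $h=p-u$, $\theta=(1+\rho wh)^{-1}$, $g=g_{u,w}(p)$ and $g'=g'_{u,w}(p)$. Then
$$g=wh^2\theta,\qquad g'=wh\theta(1+\theta),\qquad\rho g'=1-\theta^2 .$$
So the parameters are recovered from $(g,g')$ by
$$\theta=\sqrt{1-\rho g'},\qquad h=(1+\theta)\frac g{g'},\qquad w=\frac g{\theta h^2},\qquad u=p-h.$$
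For some $C=C(L)$, the pair $(g,g')$ lies in the convex set
$$\{(g,g')\in[1/C,C]^2:1-\rho g'\geq1/C\}.$$
On this set the formulas above have derivatives bounded in terms of $L$ alone. This proves \eqref{eq:transversal}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:expansion}]
Put $\eta=\sigma+\frac14-\gamma>0$, $\tau=1+\sigma$ and $\ell=(100L^2)^{-1}$. Take $M\geq 2L$ from Lemma \ref{lem:curves} and $\eps_0$ from Theorem \ref{thm:OPY}. Fix $\eps>0$ with
$$5\eps\leq\eps_0,\qquad4\eps/\sigma\leq\eta/2 .$$
Implicit constants below depend only on $\sigma$, $\gamma$ and $L$, and $\delta$ is small in terms of these. Suppose, for a contradiction, that $\kappa_t(B)>\delta^\eps$, where $t\in[1/L,L]$ and $B$ is a union of at most $\delta^{-\gamma}$ intervals of length $\delta$.

\smallskip
\emph{Step 1: doubling an endpoint.} Choose $u$ uniformly from $U$, and then choose $a\sim\alpha_u$ and $b,b'\sim\beta_u$ independently. Set
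$$p=u+\frac t{a-b},\qquad p'=u+\frac t{a-b'} .$$
By the Cauchy--Schwarz inequality in $(u,a)$, both $p$ and $p'$ lie in $B$ with probability greater than $\delta^{2\eps}$. By \eqref{eq:family}, the event $|b-b'|\leq\delta^{3\eps/\sigma}$ has probability $O(\delta^{3\eps})$. By the symmetry between $b$ and $b'$, we therefore have
$$p,p'\in B\quad\text{and}\quad b-b'>\delta^{3\eps/\sigma}$$
with probability at least $\delta^{2\eps}/4$.

Split the range of $(b-b')/t$ into $O(\log\frac1\delta)$ dyadic pieces, and split the ranges of $u$ and $p$ into $O(1)$ intervals of length $\ell$. We obtain a number $\rho\in[\delta^{4\eps/\sigma},2L^2]$ and closed intervals $I,J$ of length $\ell$ such that the event
$$\Omega=\left\{p,p'\in B,\quad u\in I,\quad p\in J,\quad w:=\frac{b-b'}{t\rho}\in[1,2]\right\}$$
has probability at least $\delta^{3\eps}$. We always have $\frac1{2L^2}\leq\frac t{a-b}\leq L^2$, so $I$ and $J$ satisfy the hypothesis of Lemma \ref{lem:curves}.

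\smallskip
\emph{Step 2: the curves.} The variable $a$ can be eliminated, since
$$\frac1{p'-u}=\frac1{p-u}+\rho w,\qquad\text{that is,}\qquad\frac{p-p'}\rho=g_{u,w}(p).$$
Hence on $\Omega$ the point $(p,g_{u,w}(p))$ lies in
$$S=\left\{\left(x,\frac{x-x'}\rho\right):x,x'\in B\right\}.$$
The set $S$ is covered by at most $\delta^{-2\gamma}$ rectangles of size $\delta\times2\delta/\rho$. So the number of dyadic $\delta$-squares that it meets is
\begin{equation}\label{eq:S}
\lesssim\delta^{-2\gamma}\rho^{-1}\leq\delta^{-2\gamma-\eta/2}.
\end{equation}

\smallskip
\emph{Step 3: many curves, each with many points.} Call $(u,b,b')$ \emph{good} if
$$\alpha_u(\{a:(u,a,b,b')\in\Omega\})\geq\delta^{4\eps}.$$
Good triples have probability at least $\delta^{3\eps}-\delta^{4\eps}\geq\delta^{4\eps}$. Let $\Lambda_0\subset I\times[1,2]$ be the set of pairs $(u,w)$ that come from good triples.

The variable $u$ has density at most $L$. Given $u$ and $b'$, the variable $w$ falls in an interval of length $2r$ with probability at most $L(2rt\rho)^\sigma\lesssim r^\sigma$. So $(u,w)$ falls in any disc of radius $r$ with probability $\lesssim r^{1+\sigma}$. It follows that $\mathcal H^{1+\sigma}_\infty(\Lambda_0)\gtrsim\delta^{4\eps}$, and $\Lambda_0$ contains a $(\delta,1+\sigma,\delta^{-5\eps})$-set $\Lambda$.

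For each $\lambda=(u,w)\in\Lambda$, fix a good triple $(u,b,b')$ that produces it. The map $a\mapsto p$ is bi-Lipschitz on $\supp\alpha_u$, with constants depending only on $L$. By \eqref{eq:family}, the image of $\{a:(u,a,b,b')\in\Omega\}$ has $\mathcal H^\sigma_\infty$-content $\gtrsim\delta^{4\eps}$. So it contains a $(\delta,\sigma,\delta^{-5\eps})$-set $P_\lambda\subset J$. By Step 2, $(p,g_\lambda(p))\in S$ for every $p\in P_\lambda$.

\smallskip
\emph{Step 4: conclusion.} Since $\tau=1+\sigma$ and $\sigma\leq\frac12$, the minimum in Theorem \ref{thm:OPY} equals $2\sigma+\frac12=2\gamma+2\eta$. Hence $S$ meets at least $\delta^{-2\gamma-\eta}$ dyadic $\delta$-squares. For small $\delta$ this contradicts \eqref{eq:S}.
\end{proof}

\section{Triangles with a fixed vertex}\label{sec:origin}

In this section we prove Theorem \ref{thm:origin}. For $t\neq0$, the map $\Phi_t(y)=(y_2/y_1,\,t/y_1)$ is a diffeomorphism of $(0,\infty)^2$ onto its image. Writing $(m,k)=\Phi_t(y)$, we have
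\begin{equation}\label{eq:line}
\det(y,z)=t\quad\Longleftrightarrow\quad z_2-mz_1-k=0 .
\end{equation}
We shall place $z$ near a grid, and $(m,k)$ near a shifted copy of that grid.

Fix a smooth $\varphi\geq0$ supported in $[-1,1]$ with $\int\varphi=1$, and put $\varphi_r(x)=\sum_{n\in\Z}r^{-1}\varphi((x-n)/r)$. With $c=\frac1{20}$ and $N$ a positive integer, define
$$W_N(x)=\varphi_{c/N}(Nx_1)\,\varphi_c(N^2x_2),\qquad\widetilde W_N(x)=W_N\left(x_1,x_2-\tfrac1{2N^2}\right).$$
On the support of $W_N$, the coordinates $x_1$ and $x_2$ are within $cN^{-2}$ of $N^{-1}\Z$ and $N^{-2}\Z$, respectively.

\begin{lem}\label{lem:grid}
Let $t\neq0$ and $y,z\in[1,2]^2$. If $\Phi_t(y)\in\supp\widetilde W_N$ and $z\in\supp W_N$, then $\det(y,z)\neq t$.
\end{lem}

\begin{proof}
Since $m,z_1\in[\frac12,2]$, the product $mz_1$ is within $5cN^{-2}$ of $N^{-2}\Z$. Hence $N^2(z_2-mz_1-k)$ is within $7c<\frac12$ of $\Z+\frac12$, and is therefore nonzero. Now use \eqref{eq:line}.
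\end{proof}

\begin{lem}\label{lem:sobolev}
Let $\frac14<\alpha<\frac12$, $t\neq0$ and $\zeta\in C_c^\infty((0,\infty)^2)$. Then $\zeta\,(W_N-1)$ and $\zeta\,(\widetilde W_N\circ\Phi_t-1)$ tend to $0$ in $H^{-\alpha}(\R^2)$ as $N\to\infty$.
\end{lem}

\begin{proof}
The Fourier series of $W_N$ has frequencies $(Nk,N^2l)$ with $k,l\in\Z$, and coefficients $\widehat\varphi(ck/N)\widehat\varphi(cl)$. The frequencies are $1$-separated, the constant term is $1$, and $\widehat\zeta$ decays rapidly. Therefore
$$\|\zeta(W_N-1)\|_{H^{-\alpha}}^2\lesssim_\zeta\sum_{(k,l)\neq(0,0)}\frac{|\widehat\varphi(ck/N)|^2|\widehat\varphi(cl)|^2}{(N|k|+N^2|l|)^{2\alpha}}\lesssim N^{1-4\alpha}.$$
The same bound holds for $\widetilde W_N$ and any $\zeta\in C_c^\infty(\R^2)$. Composition with a diffeomorphism is bounded on $H^{-\alpha}$ for distributions with a fixed compact support, and this gives the second claim.
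\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:origin}]
Enumerate all triples $(D_j,D_j',t_j)$, $j\geq1$, of the following kind. The number $t_j$ is a nonzero rational, and $D_j,D_j'$ are open discs with rational centers and radii, whose closed doubles are disjoint and lie in $(0,\infty)^2$. Take smooth cutoffs $0\leq\chi_j,\chi_j'\leq1$ that equal $1$ on $D_j$ and $D_j'$, respectively, and are supported in their doubles.

Start with a smooth probability density $\psi_0$ supported in $[1,2]^2$, and define
$$\psi_j=\psi_{j-1}\left(1+\chi_j\,(\widetilde W_{N_j}\circ\Phi_{t_j}-1)+\chi_j'\,(W_{N_j}-1)\right).$$
Each $\psi_j$ is smooth and nonnegative, and the supports decrease. Put $\alpha_j=\frac14+\frac1{j+4}$. By Lemma \ref{lem:sobolev} we can choose $N_j$ so large that
$$\|\psi_j-\psi_{j-1}\|_{H^{-\alpha_j}}+\left|\int(\psi_j-\psi_{j-1})\right|\leq2^{-j-1}.$$
Then $\psi_j$ converges in $H^{-\alpha}$ for every $\alpha>\frac14$. The limit is a measure $\mu$ of mass at least $\frac12$, supported in $E=\bigcap_j\supp\psi_j$. Since $\mu\in H^{-\alpha}$, its $(2-2\alpha)$-energy is finite for $\frac14<\alpha<\frac12$. Hence $\dim E\geq\frac32$.

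Let $y,z\in E$ be distinct, and let $t$ be a nonzero rational. For some $j$ we have $y\in D_j$, $z\in D_j'$ and $t=t_j$. By construction $\Phi_t(y)\in\supp\widetilde W_{N_j}$ and $z\in\supp W_{N_j}$. So $\det(y,z)\neq t$ by Lemma \ref{lem:grid}.
\end{proof}

\section{$\A(E)$ in planes over finite fields}\label{sec:ff}

Let $\F_q$ be the field with $q$ elements. For $E\subset\F_q^2$, define
$$\A(E)=\{\det(y-x,z-x):x,y,z\in E\}\subset\F_q .$$
Iosevich, Rudnev and Zhai \cite{IRZ} showed that more than $q$ points determine a positive proportion of all areas. In dimensions $d\geq3$, Vinh \cite{Vi} showed that $C_dq^{d-1}$ points determine all volumes, which is the sharp exponent. Both papers combine bases with heights. For obtaining all areas in the plane, the best earlier exponent that we know of is $\frac32$. It follows from the method of Hart and Iosevich \cite{HI} by fixing a vertex.

\begin{thm}\label{thm:ff}
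Let $E\subset\F_q^2$. Then $\A(E)=\F_q$ in each of the following cases:
\begin{itemize}
\item[i)] $q$ is odd and $|E|\geq8q^{4/3}$;
\item[ii)] $q$ is arbitrary and $|E|\geq8q^{7/5}$.
\end{itemize}
\end{thm}

\begin{rem}
Part ii) is the analog of Section \ref{sec:furstenberg}, with a spectral bound in place of the Furstenberg set theorem. Part i) uses the two apexes on opposite sides of one base. This does not transfer to the Euclidean argument, because there the two apexes may fall into sets $B_j$ at unrelated scales.
\end{rem}

For ii) we need a variance estimate. Let $G=\mathrm{PGL}_2(\F_q)$ act on the projective line $\mathbb P^1(\F_q)$. Let $\mathcal U\subset G$ be the conjugacy class formed by the $q^2-1$ nontrivial unipotent elements.

\begin{lem}\label{lem:variance}
For $q\geq4$ and $H\subset\mathbb P^1(\F_q)$,
$$\sum_{h\in\mathcal U}\left(|H\cap hH|-\frac{|H|^2}{q+1}\right)^2\leq4q|H|^2 .$$
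\end{lem}

\begin{proof}
The functions on $\mathbb P^1(\F_q)$ with mean zero form an irreducible representation $V$ of dimension $q$. Let $g=1_H-\frac{|H|}{q+1}\in V$, so that $\|g\|^2\leq|H|$. The sum in question equals
$$\sum_{h\in\mathcal U}\langle hg,g\rangle^2=\Big\langle\sum_{h\in\mathcal U}h(g\otimes g),\,g\otimes g\Big\rangle .$$
On an irreducible representation with character $\chi$, the class sum acts as the scalar $(q^2-1)\chi(\mathcal U)/\chi(1)$. By the character table (see \cite{PS}), $G$ has at most two one-dimensional representations, and all the others satisfy $\chi(1)\geq q-1$ and $|\chi(\mathcal U)|\leq1$. The latter therefore contribute at most $(q+1)\|g\|^4$.

If $\chi$ is one-dimensional, then by Schur orthogonality the $\chi$-component of $g\otimes g$ has squared norm
$$\frac1{|G|}\sum_{h\in G}\overline{\chi(h)}\langle hg,g\rangle^2\leq\frac1{|G|}\sum_{h\in G}|\langle hg,g\rangle|^2=\frac{\|g\|^4}q .$$
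So the one-dimensional representations contribute at most $2q\|g\|^4$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ff}]
Write $|E|=nq$. In both cases $8\leq n\leq q$. Clearly $0\in\A(E)$. Suppose that some $t\neq0$ is not in $\A(E)$.

Each point lies on $q+1$ lines, and each pair of distinct points lies on exactly one. Summing over all lines $\ell$, we get
$$\sum_\ell(|E\cap\ell|-n)^2=q|E|-\frac{|E|^2}q\leq q|E| .$$
Hence one of the $q+1$ parallel classes contributes at most $|E|$. After applying an element of $\mathrm{SL}_2(\F_q)$, we may assume that it is the vertical class. With $E_u=\{a:(u,a)\in E\}$, this means that $\sum_u(|E_u|-n)^2\leq nq$. Consequently the sets
$$H=\{u:E_u=\emptyset\},\qquad U=\{u:|E_u|\geq n/2\}$$
satisfy $|H|\leq q/n$ and $|U|\geq q-4q/n\geq q/2$. Since $t\notin\A(E)$,
\begin{equation}\label{eq:holes}
u+\frac t{a-b}\in H\qquad\text{for all }u\in\F_q\text{ and all distinct }a,b\in E_u .
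\end{equation}

To prove i), let $u\in U$, and let $r$ be one of the at least $n/4$ nonzero elements of $E_u-E_u$. By \eqref{eq:holes}, both $u+t/r$ and $u-t/r$ lie in $H$. Since $q$ is odd, this ordered pair determines $(u,r)$. Thus $qn/8\leq|H|^2\leq q^2/n^2$. This gives $n^3\leq8q$, contrary to $n\geq8q^{1/3}$.

To prove ii), fix $b\in E_u$ for each $u\in U$. For $b'\in E_u\setminus\{b\}$, define $h\in\mathcal U$ by
$$\frac1{h(p)-u}=\frac1{p-u}+\frac{b-b'}t .$$
The only fixed point of $h$ is $u$, so distinct pairs $(u,b')$ give distinct elements. There are at least $qn/8$ of them. Each maps $u+\frac t{a-b}$ to $u+\frac t{a-b'}$ for every $a\in E_u\setminus\{b,b'\}$. By \eqref{eq:holes}, it satisfies $|H\cap hH|\geq n/4$. On the other hand, $|H|^2/(q+1)\leq q/n^2\leq n/8$. Lemma \ref{lem:variance} now yields
$$\frac{qn}8\cdot\frac{n^2}{64}\leq4q\cdot\frac{q^2}{n^2}.$$
This gives $n^5\leq2^{11}q^2$, contrary to $n\geq8q^{2/5}$.
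\end{proof}

\end{document}
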